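# Sharp pointwise bounds for higher order Schrödinger propagators with almost critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=(-\Delta)^m+V$ on $\mathbb R^n$, where $n<4m$ is odd or even and $V$ is real with $|V(x)|\lesssim\langle x\rangle^{-2m-\varepsilon}$. We prove a weighted space-time pointwise bound for the kernel of $e^{-itH}P_{ac}(H)$. No spectral assumption is made: embedded positive eigenvalues and all zero-energy obstructions are allowed. For every such $V$, the resulting $L^1\to L^\infty$ decay rate is optimal, including its logarithmic factor.

## 1. Introduction

Let $m\ge1$, $1\le n<4m$, $H_0=(-\Delta)^m$ and $H=H_0+V$. Let $K(t,x,y)$ be the kernel of $e^{-itH}P_{ac}(H)$, and put
$$\tau=|t|^{1/2m},\qquad d=\frac{n(m-1)}{2m-1}.$$
For $V=0$ one has $|K|\lesssim\tau^{-n}(1+|x-y|/\tau)^{-d}$.

### 1.1 Previous results

Suppose $|V|\lesssim\langle x\rangle^{-\beta}$. Cheng, Huang, Huang and Zheng [7] proved, for **odd** $n<4m$,
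$$|K(t,x,y)|\lesssim(1+|t|)^{-h}(1+|t|^{-n/2m})(1+|x-y|/\tau)^{-d}.\tag{1.1}$$
They assume that $H$ has no positive eigenvalues and that $\beta>\max\{4m-n,n\}+4\mathbf k+4$, where $\mathbf k$ is the kind of the zero resonance. The exponent $h$ depends on $\mathbf k$, and equals $1/2m$ whenever zero is an eigenvalue. Their sequel [8] treats odd $n>4m$.

The following results do not give the decay in $|x-y|$.

* Erdoğan, Goldberg and Green [10] obtain the rate $|t|^{-n/2m}$ for $2m<n<4m$ and a scaling-critical class of potentials. They assume that zero is regular and that there are no positive eigenvalues.
* Cheng, Soffer, Wu and Yao [9] treat all zero-energy obstructions and obtain $L^p\to L^{p'}$ bounds with $p'<\infty$. In even dimensions they require $\beta>4m-n+4\mathbf k+6$ if $n\le2m$, and $\beta>n+4\mathbf k+5$ if $n>2m$. They exclude positive eigenvalues.
* For $m=2$, the dimensions $n=1,3,4$ are treated in [18, 11, 12]. For $m=n=2$, Wan and Yao [19] obtain the rates $t^{-1/2}$, $t^{-1/2}\log^2t$ and $1/\log t$. They need $\beta>11$, $14$ or $18$, according to the obstruction, and no positive eigenvalues.

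### 1.2 The result

Our only hypothesis is that $V$ is real and
$$|V(x)|\le C\langle x\rangle^{-2m-\varepsilon}\quad\text{for some }\varepsilon>0.\tag{1.2}$$
Consider the solutions of $H\phi=0$ with $\phi=O(\log(e+|x|))$. By Lemma 2.2, each either decays faster than every power of $|x|$ or satisfies
$$\phi(x)=|x|^{-\kappa}\big(Y(x/|x|)+c\log|x|+o(1)\big),\qquad|x|\to\infty.$$
Here $\kappa\ge0$ is an integer, $(Y,c)\neq0$, and $c=0$ unless $\kappa=0$ and $n$ is even. Define
$$\sigma=\max\big(\{0\}\cup\{\min(\kappa,n-\kappa):\ \kappa\text{ occurs}\}\big)\in[0,n/2].$$
Put $\ell=-\frac12$ if $\sigma=n/2$. Put $\ell=1$ if $\sigma<n/2$ and one of the following holds.

* **(L1)** $\sigma=0$, and there are solutions with $\phi_1/\log|x|\to1$ and $\phi_2\to1$ at infinity.
* **(L2)** There are solutions $\phi=|x|^{-\sigma}(Y+o(1))$ and $\psi=|x|^{\sigma-n}(Y'+o(1))$ with $\int_{S^{n-1}}Y\overline{Y'}\ne0$.

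Otherwise put $\ell=0$. We show in Section 2 that $\ell=0$ whenever $n$ is odd. Finally, let
$$w(s)=(1+s)^\sigma\log^\ell(e+s).$$

**Theorem 1.** *Let $m\ge1$ and $1\le n<4m$, and assume (1.2). Then for $t\ne0$,*
$$|K(t,x,y)|\lesssim\tau^{-n}\,w\Big(\frac\tau{\langle x\rangle}\Big)\,w\Big(\frac\tau{\langle y\rangle}\Big)\Big(1+\frac{|x-y|}\tau\Big)^{-d}.\tag{1.3}$$
*The resulting time decay is optimal for every such $V$:*
$$0<\limsup_{t\to\infty}\ t^{\frac{n-2\sigma}{2m}}(\log t)^{-2\ell}\,\|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}<\infty.\tag{1.4}$$

For odd $n$, the exponent $(n-2\sigma)/2m$ equals $h$ if zero is not an eigenvalue, and is at least $h$ if it is. So Theorem 1 contains (1.1), and improves it as follows.

1. **Decay of $V$.** We need only $\beta>2m$, for every kind of obstruction. The exponent $2m$ is the scaling-critical one; see Remark 6.1.
2. **Embedded eigenvalues** are allowed.
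3. **Even dimensions** are included.
4. **The loss is localized.** The weight at $x$ is bounded when $|x|\gtrsim\tau$.
5. **The rate is exact.** For odd $n\ge3$, a zero eigenvalue gives the rate $t^{-1/2m}$ only if some solution has $\kappa=(n\pm1)/2$. For $m=n=2$, the theorem decides when the factor $\log^2t$ of [19] is present.

For $m=1$ several cases are classical; see for example [4, 5]. For $m=1$, $n=2$ and regular zero energy, the theorem replaces the condition $\beta>3$ of [16] by $\beta>2$. We do not treat the unbounded potentials of [4, 5, 10].

### 1.3 Method

We do not expand the resolvent at zero. At frequency $\mu$ we prove a dispersive estimate between $L^2$ spaces of cubes of side $1/\mu$, and this estimate is insensitive to resonances. Its uniformity as $\mu\to0$ comes from a compactness argument. Heuristically, the scaling limit of $H$ is a dilation-invariant point interaction (compare [3]), which has no nonzero eigenvalues. The weight $w$ enters only through a local elliptic estimate.

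We borrow operator-valued Wiener algebras from [5, 10], Fredholm theory in weighted spaces from [14], and the black-box viewpoint from [17]. We also use the device of adding an eigenprojection to $H$ from [2], and a bound on Born terms from [15].

### 1.4 Notation

We may assume $\varepsilon\le\frac12$. Put $\theta=\varepsilon/2$ and $\nu=(n-1)/2$. Let $B_R=B(0,R)$ and $B=B_4$. Fix a real $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and let $\chi_R=\chi(\cdot/R)$. On a finite-dimensional space, $|\cdot|$ is any fixed norm.

Let $D_Ru=R^{n/2}u(R\,\cdot)$. For $\mu=1/R$ put
$$H_\mu=\mu^{-2m}D_RHD_R^{-1}=H_0+V_\mu,\qquad|V_\mu(X)|\lesssim\mu^\varepsilon(\mu+|X|)^{-2m-\varepsilon}.\tag{1.5}$$
If $r^{2m}|V|\lesssim1$ on $B(x,2r)$, interior regularity and the Sobolev embedding (recall $n<4m$) give
$$r^{n/2}|u(x)|+\sum_{|\alpha|\le2m}r^{|\alpha|}\|\partial^\alpha u\|_{L^2(B(x,r))}\lesssim\|u\|_{L^2(B(x,2r))}+r^{2m}\|Hu\|_{L^2(B(x,2r))}.\tag{1.6}$$
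This applies with $r=\langle x\rangle/4$. We also use it for $H_0$ and $H_\mu$.

## 2. Zero-energy solutions

Let $E$ be the fundamental solution of $H_0$. It is $c|x|^{2m-n}\log|x|$ for even $n\le2m$, and $c|x|^{2m-n}$ otherwise. Call $\partial^\alpha E$ a *multipole* of degree $2m-n-|\alpha|$.

For an integer $\gamma<2m$, let $\mathcal P_\gamma$ be the span, on $\mathbb R^n\setminus0$, of the multipoles and homogeneous polynomials of degree $\gamma$. Each $p\in\mathcal P_\gamma$ is a homogeneous function of degree $\gamma$ plus $(Np)\log|x|$, where $Np$ is a homogeneous polynomial of degree $\gamma$. Thus
$$p(s\,\cdot)=s^\gamma(p+\log s\cdot Np),\qquad N^2=0.\tag{2.1}$$

Elements of $\mathcal P_{-n}$ have mean zero on $S^{n-1}$, because they are sums of derivatives of functions homogeneous of degree $1-n$. If $n$ is odd, then $N=0$, and multipoles of degrees $-\sigma$ and $\sigma-n$ have opposite parity. With Lemma 2.2(b), these facts exclude (L1) and (L2) for odd $n$.

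Put $[u]_R=R^{-n/2}\|u\|_{L^2(R\le|x|<2R)}$, and let $X_\delta$ be the space with norm
$$\|u\|_{X_\delta}=\|u\|_{L^2(B_1)}+\sup_{R\ge1}R^{-\delta}[u]_R.$$
Fix a smooth $\eta$ vanishing on $B_{1/4}$ and equal to $1$ outside $B_{1/2}$.

**Lemma 2.1.** *Let $\delta,\delta'<2m$ with $\delta\notin\mathbb Z$. If $u\in X_{\delta'}$ and $f=H_0u\in X_{\delta-2m}$, then*
$$u=r+P+\eta e,\qquad\|r\|_{X_\delta}\lesssim\|f\|_{X_{\delta-2m}},$$
*where $P$ is a polynomial of degree $<2m$ and $e$ is a combination of multipoles of degree $>\delta$.*

*Proof.* Let $g\in L^2$ be supported in $1\le|x|\le2$. Define $Tg$ by subtracting from $E*g$ its Taylor terms at $0$ of degree $<\delta$, and also the terms
$$\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial^\alpha E\int y^\alpha g\,dy,\qquad2m-n-|\alpha|>\delta.$$
Then $H_0Tg=g$ off the origin. Since $E\in L^2_{loc}$ and $\delta\notin\mathbb Z$, Taylor's formula at $0$ and at infinity gives, for some $c>0$,
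$$[Tg]_R\lesssim R^\delta\min(R,1/R)^c\|g\|_2\qquad(R>0).$$
Apply the rescaled versions of $T$ to the pieces $f1_{2^j\le|x|<2^{j+1}}$, $j\ge0$, and sum. We obtain $v$ with $H_0v=f1_{|x|\ge1}$ off the origin and $[v]_R\lesssim R^\delta\|f\|_{X_{\delta-2m}}$ for all $R>0$.

The function $g_0=H_0(u-\eta v)$ is supported in $\overline{B_1}$, and $\|g_0\|_2\lesssim\|f\|_{X_{\delta-2m}}$ by (1.6). By Liouville's theorem, $u-\eta v-E*g_0$ is a polynomial of degree $<2m$. Expanding $E*g_0$ at infinity finishes the proof. ∎

Let $\delta_0=2m-\frac n2-\frac14\ge\frac14$ and $Z=\{\phi\in X_{\delta_0}:H\phi=0\}$.

**Lemma 2.2.** *(a) The space $Z$ is finite-dimensional. For nonintegral $\delta\le\delta_0$ and $u\in X_\delta$,*
$$\operatorname{dist}_{X_\delta}(u,Z\cap X_\delta)\lesssim\|Hu\|_{X_{\delta-2m}}.$$
*(b) Each $\phi\in Z$ either decays faster than every power, or satisfies $\phi=p+O(|x|^{\gamma-\theta})$ at infinity for some integer $\gamma$ and some $0\ne p\in\mathcal P_\gamma$.*

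*Proof.* (a) In Lemma 2.1, $u-r$ lies in a fixed finite-dimensional subspace of $X_\delta$, on which $\|\cdot\|_{L^2(B_2)}$ is a norm. Hence $\|u\|_{X_\delta}\lesssim\|H_0u\|_{X_{\delta-2m}}+\|u\|_{L^2(B_2)}$. Also
$$\|Vu\|_{X_{\delta-2m}}\le CL^{-\varepsilon}\|u\|_{X_\delta}+C_L\|u\|_{L^2(B_L)}.$$
For large $L$ we get $\|u\|_{X_\delta}\lesssim\|Hu\|_{X_{\delta-2m}}+\|u\|_{L^2(B_L)}$. The last term is compact with respect to the graph norm, by (1.6) and Rellich's theorem. So $H$ has finite-dimensional kernel and closed range, which is (a).

(b) If $\phi\in Z\cap X_{\delta'}$, then $H_0\phi\in X_{\delta'-\varepsilon-2m}$. For nonintegral $\delta\in[\delta'-\varepsilon,\delta')$, Lemma 2.1 gives $\phi-\eta\sum_{\gamma>\delta}p_\gamma\in X_\delta$ with $p_\gamma\in\mathcal P_\gamma$. The terms with $\gamma>\delta'$ vanish because $\phi\in X_{\delta'}$.

Lower the exponent repeatedly, crossing each integer $\gamma$ by the step from $\gamma+\theta$ to $\gamma-\theta$. Stop at the first nonzero $p_\gamma$, if there is one. The pointwise bounds follow from (1.6). ∎

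In (b) we call $\gamma=\deg\phi$ the *degree* and $p$ the *leading term*. Rapidly decaying solutions have degree $-\infty$. Thus $\ker H=\{\deg\phi<-n/2\}$.

Let $L_\gamma\subset\mathcal P_\gamma$ consist of $0$ and the leading terms of degree $\gamma$. Choose a complement $Z_\gamma$ of $\{\deg<\gamma\}$ in $\{\deg\le\gamma\}$; the leading term identifies $Z_\gamma$ with $L_\gamma$. Let $Z^c=\{\deg\le-n/2\}$. Every $\phi\in Z$ decomposes as
$$\phi=\phi^c+\sum_{\gamma>-n/2}\phi_\gamma,\qquad\phi^c\in Z^c,\quad\phi_\gamma\in Z_\gamma\text{ with leading term }p_\gamma.$$

**Lemma 2.3.** *Fix $0<a<b$. As $R\to\infty$, uniformly in $\phi\in Z$,*
$$\|D_R(\phi_\gamma-p_\gamma)\|_{L^2(B_b)}=o(|D_Rp_\gamma|),\qquad\|D_R\phi^c\|_{L^2(a<|x|<b)}=o\big(\|D_R\phi^c\|_{L^2(B_3)}\big).\tag{2.2}$$
*Consequently, for large $R$,*
$$\|D_R\phi\|_{L^2(B_3)}\approx\|D_R\phi^c\|_{L^2(B_3)}+\sum_\gamma|D_Rp_\gamma|.\tag{2.3}$$

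*Proof.* Since $\gamma-\theta>-n/2$, the first norm in (2.2) is $O(R^{n/2+\gamma-\theta}|p_\gamma|)$. By (2.1), $|D_Rp_\gamma|\gtrsim R^{n/2+\gamma}|p_\gamma|/\log R$. This proves the first claim.

Write $\phi^c=\phi_{-n/2}+\phi^e$ with $\phi^e\in\ker H$; the first term is absent for odd $n$. The product of these two terms is integrable, so
$$\|\phi^c\|^2_{L^2(B_{3R})}\approx|\phi_{-n/2}|^2\log R+|\phi^e|^2.$$
The norm of $\phi^c$ on $aR<|x|<bR$ is $O(|\phi_{-n/2}|)+o(|\phi^e|)$. This proves the second claim.

The spaces $\mathcal P_\gamma$ are linearly independent on $1<|x|<2$. Restricting to this annulus gives
$$\sum|D_Rp_\gamma|\lesssim\|D_R\phi\|_{L^2(B_3)}+o(\|D_R\phi^c\|_{L^2(B_3)}),$$
and (2.3) follows from the triangle inequality. ∎

We use Lemma 2.2(a) in the following form. Let $\delta\in\{\frac14,\delta_0\}$ and $R\ge1$. Suppose $u\in H^{2m}$ is supported in $B_{3R}$ and $\|Hu\|_2\lesssim R^{n/2-2m}$. Then $\|Hu\|_{X_{\delta-2m}}\lesssim R^{-\delta}$, so by (1.6),
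$$u=\phi+r,\qquad\phi\in Z\cap X_\delta,\qquad|r(x)|\lesssim(\langle x\rangle/R)^\delta.\tag{2.4}$$

## 3. A local estimate and a compactness property

Put $\Lambda=w$ if $\sigma<n/2$, and $\Lambda(s)=(1+s)^{n/2}/\log(e+s)$ if $\sigma=n/2$. Up to constants, $\Lambda$ and $w$ are increasing and $1\lesssim\Lambda\lesssim w$.

**Proposition 3.1.** *For $\mu>0$, $x\in\mathbb R^n$ and $f\in D(H_\mu^2)$,*
$$|(H_\mu f)(\mu x)|\lesssim\Lambda\Big(\frac1{\mu\langle x\rangle}\Big)\sum_{i=0}^2\|H_\mu^if\|_{L^2(B(\mu x,5))}.$$

*Proof.* If $\mu\gtrsim1$ or $\mu|x|\ge1$, use (1.5) and (1.6). Otherwise $R=1/\mu$ is large and $|x|\le R$. In the original variables we may assume
$$\|(R^{2m}H)^if\|_{L^2(B_{4R})}\le R^{n/2}\qquad(i=0,1,2).$$
We must show that $u=R^{2m}Hf$ satisfies $|u(x)|\lesssim\Lambda(R/\langle x\rangle)$.

Apply (2.4) with $\delta=\frac14$ to get $\chi_Ru=\phi+r$, with $\deg\phi\le0$. By (2.3), $|p_\gamma(R\,\cdot)|\lesssim1$ for $\gamma>-n/2$. By the definition of $\sigma$, only degrees $\gamma\ge-\sigma$ occur among these.

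*Step 1: the terms $\phi_\gamma$.* For $\gamma<0$ we have $|p_\gamma|\lesssim R^{-\gamma}$, so $|\phi_\gamma(x)|\lesssim(R/\langle x\rangle)^{-\gamma}$.

For $\gamma=0$, the function $Np_0=c$ is constant and $|p_0+c\log R|\lesssim1$. Thus $|c|\lesssim1$ and $|p_0|\lesssim\log R$. On $B_{3R}$ this gives
$$|\phi_0(x)|\lesssim\log(e+R/\langle x\rangle)+\langle x\rangle^{-\theta}\log R\lesssim\log(e+R/\langle x\rangle).$$
If $\sigma=0$ and (L1) fails, then $NL_0=0$ or $1\notin L_0$. In either case
$$|c|\lesssim1/\log R,\qquad|p_0|\lesssim1,\qquad|\phi_0|\lesssim1\text{ on }B_{3R}.\tag{3.1}$$
So $r$ and all the $\phi_\gamma$ obey the required bound.

To estimate $\phi^c$, let $(\cdot,\cdot)$ be the inner product of $L^2(B_{3R})$, and take $\psi\in Z^c$ with $|\psi|=1$. Then
$$(\phi^c,\psi)=R^{2m}(f,[H_0,\chi_R]\psi)-(r,\psi)-\sum_\gamma(\phi_\gamma,\psi).\tag{3.2}$$
If $\deg\psi\le\gamma'$, the first term on the right is $O(R^{n+\gamma'})$.

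*Step 2: $\phi^c$ when $\sigma<n/2$.* Here $Z^c=\ker H$, and $\psi=p'+O(|x|^{\sigma-n-\theta})$ with $p'\in L_{\sigma-n}$, possibly zero. By direct integration, all terms on the right of (3.2) are $O(R^\sigma)$, except possibly
$$(\phi_{-\sigma},\psi)=\log R\int_{S^{n-1}}p_{-\sigma}\overline{p'}+O(|p_{-\sigma}|).$$
For $\sigma=0$ this formula uses that $p'$ has mean zero. By Step 1, $|p_{-\sigma}|\lesssim R^\sigma\log^\ell R$.

The integral equals $R^\sigma\int_{S^{n-1}}p_{-\sigma}(R\,\cdot)\overline{p'}$, so it is $O(R^\sigma)$. If $\ell=0$, then (L2) fails, so the integral vanishes on $L_{-\sigma}\cap\ker N$. It is then $O(|Np_{-\sigma}|)$, which is zero for $\sigma>0$ and $O(1/\log R)$ for $\sigma=0$ by (3.1).

In all cases $|\phi^c|\lesssim R^\sigma\log^\ell R$. Since $\sigma-n<-\sigma$,
$$|\phi^c(x)|\lesssim R^\sigma(\log R)^\ell\langle x\rangle^{\sigma-n}\lesssim\Lambda(R/\langle x\rangle).$$

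*Step 3: $\phi^c$ when $\sigma=n/2$.* On $B_{3R}$ we have
$$|r|+\sum|\phi_\gamma|\lesssim(R/\langle x\rangle)^{n/2-1}\log(e+R/\langle x\rangle).$$
Hence (3.2) is $O(R^{n/2})$ for $\psi\in Z_{-n/2}$, and $O(R^{n/2-1}\log^2R)$ for $\psi\in\ker H$. Write $\phi^c=\phi_{-n/2}+\phi^e$ and test against each of the two components. This gives
$$|\phi_{-n/2}|\log R\lesssim R^{n/2}+|\phi^e|,\qquad|\phi^e|\lesssim R^{n/2-1}\log^2R+|\phi_{-n/2}|.$$
Therefore $|\phi^c(x)|\lesssim(R/\langle x\rangle)^{n/2}/\log R\lesssim\Lambda(R/\langle x\rangle)$. ∎

**Proposition 3.2.** *Let $\mu_k\to0$, and let $z_k\in\mathbb C$ converge to $z\in\mathbb R\setminus0$. Let $u_k\in H^{2m}_{loc}$ be bounded in $L^2(B)$, with $(H_{\mu_k}-z_k)u_k\to0$ in $L^2(B)$. Suppose $u_k\to u$ in $L^2_{loc}(B\setminus0)$, where $u\in L^2(\mathbb R^n)$ and $H_0u=zu$ off the origin. Then $u=0$ and $u_k\to0$ in $L^2(B_2)$.*

*Proof.* We pass to subsequences freely. Put $R_k=1/\mu_k$. By (1.6), $H_{\mu_k}(\chi u_k)$ is bounded in $L^2$. So (2.4) gives
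$$\chi u_k=D_{R_k}\phi_k+r_k,\qquad\phi_k\in Z,\qquad|r_k(X)|\lesssim(\mu_k+|X|)^{\delta_0}.$$
By Lemma 2.3, $h_k=D_{R_k}\phi_k^c$ is bounded in $L^2(B_3)$ and tends to $0$ in $L^2_{loc}(\mathbb R^n\setminus0)$. We may also assume $D_{R_k}p_{k,\gamma}\to q_\gamma\in\mathcal P_\gamma$ for each $\gamma>-n/2$. The $r_k$ are uniformly bounded on $B_3$, so they converge in $L^2(B_3)$. With $q=\sum q_\gamma$ we obtain
$$\chi u_k-h_k\to\chi u=q+r\quad\text{in }L^2(B_3),\qquad|r(X)|\lesssim|X|^{\delta_0}.\tag{3.3}$$

*Step 1: dilates of $q$.* Let $\mathcal L$ be the linear space of all limits in $L^2_{loc}(\mathbb R^n\setminus0)$ of sequences $D_{R_k}\psi_k$ with $\psi_k\in Z$. By (1.6), such sequences converge in $H^{2m}_{loc}(\mathbb R^n\setminus0)$. If $H_\mu\psi=H_\mu\psi'=0$, then $\langle[H_0,\chi_\rho]\psi,\psi'\rangle=\langle H_\mu(\chi_\rho\psi),\psi'\rangle=0$. Hence
$$\langle[H_0,\chi_\rho]p,p'\rangle=0\qquad(p,p'\in\mathcal L,\ \rho>0).\tag{3.4}$$

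By (2.2), $q_\gamma\in\mathcal L$. We claim that $Nq_\gamma\in\mathcal L$ as well. By (2.1), $q_\gamma=\lim(1+N\log R_k)e_k$ with $e_k\in L_\gamma$. Since $N^2=0$,
$$e_k=(1-N\log R_k)(q_\gamma+o(1)),\qquad\text{so}\qquad-e_k/\log R_k\to Nq_\gamma.$$
Thus $Nq_\gamma\in L_\gamma$. Being homogeneous, it is a limit of rescalings of the solution with that leading term, which proves the claim. By (2.1), $q(s\,\cdot)\in\mathcal L$ for every $s>0$.

*Step 2: $u=0$.* Put $u_s=u(s\,\cdot)$. Both $u$ and $u_s$ are in $H^{2m}$ outside any neighbourhood of $0$, so
$$(1-s^{2m})z\,\langle(1-\chi_\rho)u,u_s\rangle=\langle[H_0,\chi_\rho]u,u_s\rangle.$$
For small $\rho$, substitute $u=q+r$ on the right. The term containing only $q$ vanishes by (3.4).

Near the origin, $H_0r=zu\in L^2$ off $0$. By (1.6), the $L^2$ averages of $\rho^{|\alpha|}\partial^\alpha r$ over $|X|\approx\rho$ are $O(\rho^{\delta_0})$ for $|\alpha|\le2m$. Those of $q$ are $O(\rho^{(1-n)/2}|\log\rho|)$. The terms containing $r$ are therefore
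$$O\big(\rho^{n-2m+\delta_0+(1-n)/2}|\log\rho|\big)=O(\rho^{1/4}|\log\rho|).$$
Letting $\rho\to0$ gives $\langle u,u_s\rangle=0$ for $s\ne1$. Letting $s\to1$ gives $u=0$.

*Step 3: no concentration at the origin.* Now (3.3) says $\chi u_k-h_k\to0$ in $L^2(B_3)$. Hence
$$o(1)=\langle(H_{\mu_k}-z_k)u_k,\chi h_k\rangle=\langle u_k,[H_0,\chi]h_k\rangle-z_k\langle\chi u_k,h_k\rangle=o(1)-z\|h_k\|^2_{L^2(B_3)}.$$
Since $z\neq0$, we get $h_k\to0$, and so $\chi u_k\to0$. ∎

## 4. A uniform estimate at each frequency

### 4.1 Standard facts

Let $I=[\frac14,4]$, and let $G_0(\zeta)=(H_0-\zeta^{2m})^{-1}$ for $0<\arg\zeta\le\pi/2m$. Values at real $\zeta$ are boundary values. We use the following facts.

**(F1)** $G_0:L^2_{comp}\to H^{2m}_{loc}$ continues holomorphically across $(0,\infty)$. For $\zeta\in I$ and $|X|\ge1$, its convolution kernel and each spatial derivative of it have the form $e^{i\zeta|X|}a(\zeta,X)$, with $\partial_\zeta^la=O(|X|^{-\nu})$ for all $l$. This follows from partial fractions and the asymptotics of Hankel functions.

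**(F2)** For $|\alpha|<2m$, the operator $\langle x\rangle^{-1}\partial^\alpha G_0(\zeta)\langle x\rangle^{-1}$ is compact and norm-continuous up to $(0,\infty)$. For $\alpha=0$ its norm is $O(|\zeta|^{1-2m})$ on $|\zeta|\ge c>0$. If $\zeta>0$, $\langle x\rangle g\in L^2$ and $\operatorname{Im}\langle G_0(\zeta)g,g\rangle=0$, then $G_0(\zeta)g\in L^2$.

**(F3)** $H$ has no singular continuous spectrum. Its nonzero eigenvalues have finite multiplicity and do not accumulate in $\mathbb R\setminus0$. Eigenfunctions with positive eigenvalue lie in $\langle x\rangle^{-s}L^2$ for every $s$.

Facts (F2) and (F3) are the short-range theory of Agmon [1] and Hörmander [13, Chapter XIV].

### 4.2 A Wiener-type norm

For $\rho\in\mathbb R$ and $r\ge0$ put
$$\omega(\rho,r)=(1+|\rho|+r)^\nu\,(1+(r-\rho)_+)^{1/2}.$$
For $F:I\to\mathcal B(L^2)$, let $\|F\|_{(r)}$ be the infimum of $\int\omega(\rho,r)\|\hat F(\rho)\|\,d\rho$ over all representations
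$$F(\zeta)=\int e^{i\zeta\rho}\hat F(\rho)\,d\rho\qquad(\zeta\in I).$$
This norm is complete and dominates the supremum norm.

Let $r\le r_1+r_2$ and $\rho=\rho_1+\rho_2$. Then $(r-\rho)_+\le(r_1-\rho_1)_++(r_2-\rho_2)_+$. Together with $(a+b)^\nu\lesssim a^\nu b^\nu(a^{-\nu}+b^{-\nu})$, this gives
$$\|F_1F_2\|_{(r)}\lesssim\big(\langle r_1\rangle^{-\nu}+\langle r_2\rangle^{-\nu}\big)\|F_1\|_{(r_1)}\|F_2\|_{(r_2)}.\tag{4.1}$$

Let $1_j$ be the indicator of the unit cube centred at $j\in\mathbb Z^n$. For an operator family $F(\zeta)$ and functions $S,e$, put
$$|||F|||=\sup_{j,k}\|1_jF1_k\|_{(|j-k|)},\qquad\mathcal K(S)=\sup_j\sum_k\frac{\|1_kS\|_\infty}{\langle j-k\rangle^{\nu}},\qquad M(e)=\sum_k\langle k\rangle^{n/2}\|1_ke\|_\infty.$$
Sum (4.1) over intermediate cubes, and use $\omega(\rho,0)\le\omega(\rho,r)\le(1+r)^{n/2}\omega(\rho,0)$. We obtain
$$|||F_1SF_2|||\lesssim\mathcal K(S)\,|||F_1|||\,|||F_2|||,\tag{4.2}$$
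$$\|eFe\|_{(0)}\le M(e)^2|||F|||,\qquad|||F_1e\Gamma eF_2|||\lesssim M(e)^2|||F_1|||\,\|\Gamma\|_{(0)}|||F_2|||.\tag{4.3}$$
Since $\frac{n+1}2\le2m$, (1.5) gives
$$\mathcal K(V_\mu1_{|X|\ge a})\lesssim(\mu/a)^\varepsilon\quad(a\ge1),\qquad\mathcal K(V_\mu)\lesssim\mu^{\frac{n+1}2-2m}\quad(\mu\ge1).\tag{4.4}$$

Call $e^{i\zeta\rho_0}a(\zeta)$ a *wave of length* $\rho_0\geq0$ if $\|a\|_{C^l(I;\mathcal B(L^2))}\lesssim_l\langle\rho_0\rangle^{-\nu}$ for all $l$. A wave of length $\rho_0\ge r$ has $\|\cdot\|_{(r)}\lesssim1$. By (F1), $1_j\partial^\alpha G_01_k$ is a wave of length $|j-k|$ for $|\alpha|<2m$. In particular $|||G_0|||<\infty$.

Suppose $F$ has density $\hat F$. Since $\omega(\rho_1+\dots+\rho_l,0)\le l^{n/2}\max_i\omega(\rho_i,0)$,
$$\|F^l\|_{(0)}\le l^{1+n/2}\,\|\omega(\cdot,0)\hat F\|_{L^1}\,\|\hat F\|_{L^1}^{l-1}.\tag{4.5}$$

We need a version of the Wiener lemma [6].

**Lemma 4.1.** *If $\|\Gamma\|_{(0)}<\infty$ and $1+\Gamma(\zeta)$ is invertible for each $\zeta\in I$, then $\|(1+\Gamma)^{-1}\|_{(0)}<\infty$.*

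*Proof.* Extend $\Gamma$ to $\mathbb R$ using a representation. Fix $\zeta_0\in I$ and put $A=1+\Gamma(\zeta_0)$. Let
$$F_\delta(\zeta)=b((\zeta-\zeta_0)/\delta)\,A^{-1}(\Gamma(\zeta)-\Gamma(\zeta_0)),$$
where $b\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. By dominated convergence and the continuity of translations in $L^1$, $\|\hat F_\delta\|_{L^1}\to0$ as $\delta\to0$. By (4.5), $\sum_l(-F_\delta)^lA^{-1}$ converges in $\|\cdot\|_{(0)}$ for small $\delta$. It equals $(1+\Gamma)^{-1}$ near $\zeta_0$. Conclude with a partition of unity. ∎

### 4.3 The resolvent bound

For $\psi\in C_c^\infty((\frac12,2))$ put $A_\mu(T)=\psi(H_\mu^{1/2m})e^{-iTH_\mu}P_{ac}(H_\mu)$.

**Proposition 4.2.** *For each $\mu\in2^{\mathbb Z}$ there is a family $G$, with $|||G|||\lesssim1$ uniformly in $\mu$, such that*
$$A_\mu(T)=\frac m{\pi i}\int e^{-iT\zeta^{2m}}\psi(\zeta)\zeta^{2m-1}\big(G(\zeta)-G(\zeta)^*\big)\,d\zeta.\tag{4.6}$$

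*Proof.* Write $G_W$ for the resolvent of $H_0+W$. Error terms $O(\cdot)$ in formulas for $G$ refer to the norm $|||\cdot|||$.

**Low frequencies.** Put $W=V_\mu1_{B_1}$ and $S=V_\mu-W$. We claim that there are $\mu_0>0$ and a complex neighbourhood $\Omega$ of $I$ such that, for $\mu\le\mu_0$, $\zeta\in\Omega$ and $f\in L^2(B)$,
$$u=G_0(\zeta)(f-Wu)\quad\Longrightarrow\quad\|u\|_{L^2(B)}\le C\|f\|_2.\tag{4.7}$$

If not, there are solutions with $\mu_k\to0$, $\zeta_k\to\zeta\in I$, $f_k\to0$ and $\|u_k\|_{L^2(B)}=1$. By (1.6), a subsequence converges weakly in $L^2(B)$ and strongly in $H^{2m-1}_{loc}(B\setminus0)$. Moreover
$$(1-\chi)u_k=G_0(\zeta_k)g_k,\qquad g_k=(1-\chi)f_k-[H_0,\chi]u_k\to g\quad\text{in }L^2(B).$$
So $u_k\to u$ in $H^{2m-1}_{loc}(\mathbb R^n\setminus0)$, where $u\in L^2(B)$, $(1-\chi)u=G_0(\zeta)g$, and $H_0u=\zeta^{2m}u$ off the origin.

For any $v\in H^{2m}_{loc}$,
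$$\langle[\chi_3,H_0]v,v\rangle=2i\operatorname{Im}\langle H_0v,\chi_3v\rangle,$$
and the left side involves only $6\le|X|\le9$. For $v=u_k$ the right side tends to $0$. Hence the left side vanishes for $v=G_0(\zeta)g$, which gives $\operatorname{Im}\langle g,G_0(\zeta)g\rangle=0$. By (F2), $u\in L^2(\mathbb R^n)$. Since $\|S\|_\infty\lesssim\mu_k^\varepsilon$, Proposition 3.2 applies. It yields $u_k\to0$ in $L^2(B)$, a contradiction. This proves (4.7).

By the Fredholm alternative, $1_BG_W1_B=(1+1_BG_0W)^{-1}1_BG_01_B$ is holomorphic and uniformly bounded on $\Omega$. By Cauchy's estimates it is uniformly bounded in every $C^l(I)$.

Put $J=\chi+[H_0,\chi]G_0$ and $J'=\chi-G_0[H_0,\chi]$. Since $(1-\chi)W=0$,
$$G_W=(1-\chi)G_0+G_WJ=G_0(1-\chi)+J'G_W.$$
Combining these identities gives
$$G_W=(1-\chi)G_0+G_0(1-\chi)1_BJ+J'(1_BG_W1_B)J.\tag{4.8}$$
Thus $1_jG_W1_k$ is a wave of length $|j-k|$ plus a wave of length $|j|+|k|$, uniformly in $\mu$. In particular $|||G_W|||\lesssim1$.

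By (4.8) and (F2), $\langle X\rangle^{-1}G_W\langle X\rangle^{-1}$ is also continuous and uniformly bounded for $\zeta$ near $I$ with $\operatorname{Im}\zeta\ge0$. Both $\mathcal K(S)$ and $\|\langle X\rangle^2S\|_\infty$ are $O(\mu^\varepsilon)$. After decreasing $\mu_0$, the series
$$G=\sum_{i\ge0}G_W(-SG_W)^i=G_W+O(\mu^\varepsilon)\tag{4.9}$$
therefore converges both in $|||\cdot|||$ and between weighted $L^2$ spaces. It is the boundary value of the resolvent of $H_\mu$, and (4.6) is Stone's formula.

**A splitting for $\mu>\mu_0$.** Now put $W=V_\mu1_{B_{L\mu}}$ and $S=V_\mu-W$, where $L\ge1/\mu_0$ is large and fixed. By (4.2) and (4.4), $G_S=\sum_iG_0(-SG_0)^i$ satisfies $|||G_S|||\lesssim1$. By (F2), applied in the original variables, the series also converges between weighted $L^2$ spaces, and
$$\|1_{B_{L\mu}}G_S(\zeta)W\|\lesssim\mu^{1-2m}\qquad(\zeta\in I).\tag{4.10}$$

**High frequencies.** If $n<4m-1$ and $\mu$ is large, (4.4) and (F2) show that the Born series for $H_\mu$ converges in both senses. This gives
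$$G=G_0+O(\mu^{-1/2}).\tag{4.11}$$

Let $n=4m-1$, so that $\nu\ge1$. Put $e=1_{B_{L\mu}}$ and $\Gamma=eG_SW$. By (4.10), $\|\Gamma(\zeta)\|\lesssim\mu^{-1}$. So for large $\mu$ the resolvent of $H_\mu$ is $G_S-G_SW(1+\Gamma)^{-1}eG_S$. Since $\mathcal K(W)\lesssim1$ and $M(e)^2\lesssim\mu^{3n}$, (4.2) and (4.3) give $\|\Gamma^i\|_{(0)}\lesssim_i\mu^{3n}$.

Let $k=24n$ and $F=b\,\Gamma^k$, where $b\in C_c^\infty((\frac14,4))$ equals $1$ on $[\frac12,2]$. Then
$$\|\hat F\|_{L^\infty}\lesssim\mu^{-k},\qquad\|\omega(\cdot,0)\hat F\|_{L^1}\lesssim\mu^{3n}.$$
Splitting the integral at $|\rho|=\mu^{(3n+k)/2}$ gives $\|\hat F\|_{L^1}\lesssim\mu^{(3n-k)/2}$. On $[\frac12,2]$,
$$(1+\Gamma)^{-1}=\sum_{i<2k}(-\Gamma)^i+\sum_{i<k}(-\Gamma)^i\sum_{l\ge2}F^l.$$
Use the right side to define $G$ on all of $I$. By (4.5) and (4.3), the second term contributes $O(\mu^{9n+(3n-k)/2})$ to $G$. Hence
$$G=\sum_{i=0}^{2k}G_S(-WG_S)^i+O(\mu^{-1}),\tag{4.12}$$
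which is bounded by (4.2).

**Intermediate frequencies.** Finitely many $\mu$ remain; fix one. Let $P$ be the projection onto the span of the eigenfunctions of $H_\mu$ with eigenvalues in $I'=[4^{-2m},4^{2m}]$. Put $H'=H_\mu+cP$ with $c=4^{2m}$. Then $H'$ has the same absolutely continuous part as $H_\mu$, and it has no eigenvalue in $I'$.

Let $e=\langle X\rangle^{-2n}$, so that $M(e)<\infty$. By (F3), $W+cP=eUe$ with $U$ bounded. The operator $\Gamma=eG_SeU$ is compact, and $\|\Gamma\|_{(0)}<\infty$ by (4.3).

Suppose $(1+\Gamma(\zeta))f=0$ with $\zeta\in I$. Then $u=-G_SeUf\in\langle X\rangle L^2$ satisfies $eu=f$ and $u=-G_0g$, where $g=(V_\mu+cP)u\in\langle X\rangle^{-1}L^2$. Since $\langle u,g\rangle$ is real, (F2) gives $u\in L^2$. Then $H'u=\zeta^{2m}u$, so $u=0$ and $f=0$.

Thus $1+\Gamma(\zeta)$ is invertible on $I$. By Lemma 4.1 and (4.3), the resolvent of $H'$,
$$G=G_S-G_SeU(1+\Gamma)^{-1}eG_S,$$
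has $|||G|||<\infty$. Stone's formula for $H'$ gives (4.6). ∎

**Corollary 4.3.** *Uniformly in $\mu\in2^{\mathbb Z}$, we have $\|1_jA_\mu(T)1_k\|\lesssim(1+|T|+|j-k|)^{-n/2}$.*

*Proof.* Let $\Phi(T,\rho)=\int e^{-iT\zeta^{2m}+i\zeta\rho}\psi(\zeta)\zeta^{2m-1}d\zeta$. If $|\rho|\approx|T|$, then $|\Phi|\lesssim\langle T\rangle^{-1/2}$ by van der Corput's lemma. Otherwise $|\Phi|\lesssim_l(1+|T|+|\rho|)^{-l}$ for every $l$.

Also $(1+|\rho|)(1+(r-\rho)_+)\ge1+\max(|\rho|,r)$, so $\omega(\rho,r)\gtrsim\langle\rho\rangle^{-1/2}(1+|\rho|+r)^{n/2}$. Hence
$$|\Phi(T,\pm\rho)|\lesssim(1+|T|+r)^{-n/2}\,\omega(\rho,r).$$
Insert this into (4.6). ∎

## 5. Proof of (1.3)

Choose $\psi$ with $\sum_{\mu\in2^{\mathbb Z}}\psi(\lambda/\mu)=1$ for $\lambda>0$. Put $T=t\mu^{2m}$. The kernel of $\psi(H^{1/2m}/\mu)e^{-itH}P_{ac}(H)$ is
$$K_\mu(t,x,y)=\mu^nA_\mu(T)(\mu x,\mu y).$$
For $i\in\mathbb Z$, the operator $H_\mu^iA_\mu$ has the same form as $A_\mu$, with $\psi$ replaced by $\zeta^{2mi}\psi$. Apply Proposition 3.1 to $f=H_\mu^{-1}A_\mu g$. Then apply it in the second variable, by duality. We obtain
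$$|K_\mu(t,x,y)|\lesssim N_\mu(x)N_\mu(y)\,b_\mu,\qquad N_\mu(x)=\mu^{n/2}\Lambda\Big(\frac1{\mu\langle x\rangle}\Big).\tag{5.1}$$
Here $b_\mu$ is the sum of $\|1_jH_\mu^iA_\mu(T)1_k\|$ over $|i|\le2$ and the boundedly many $j,k$ with $|j-\mu x|+|k-\mu y|\lesssim1$. By Corollary 4.3,
$$b_\mu\lesssim\big(1+(\mu\tau)^{2m}+\mu|x-y|\big)^{-n/2}.$$
It suffices to bound $\sum_\mu|K_\mu|$ by the right side of (1.3). Dominated convergence then identifies $\sum_\mu K_\mu$ with $K$. Put $D=|x-y|/\tau$.

**Frequencies $\mu\le1/\tau$.** For every $s>0$,
$$\sum_{\mu\le1/s}N_\mu(x)^2\lesssim s^{-n}\,w(s/\langle x\rangle)^2.\tag{5.2}$$
For $\sigma<n/2$ this sum converges geometrically. For $\sigma=n/2$, use $\sum_{j\ge J}j^{-2}\lesssim1/J$. If $D\le1$, the Cauchy–Schwarz inequality now gives the required bound.

If $D>1$, let $s=|x-y|$ and assume, by symmetry, that $|x|\ge s/2$. Then $w(s/\langle x\rangle)\lesssim1$, and $N_\mu(x)\lesssim\mu^{n/2}$ for $\mu\ge1/s$. Therefore
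$$\sum_{\mu\le1/\tau}N_\mu(x)^2(1+\mu s)^{-n}\lesssim s^{-n}\log(e+D).$$
By Cauchy–Schwarz and (5.2), these frequencies contribute at most
$$C\tau^{-n}w(\tau/\langle y\rangle)\,D^{-n/2}\log^{1/2}(e+D).$$
This is sufficient, because $d<n/2$.

**Frequencies $\mu>1/\tau$, for $m\ge2$.** Here $N_\mu(x)\lesssim\mu^{n/2}w(\tau/\langle x\rangle)$. Put $a=\mu\tau$ and split the dyadic sum at $a=(1+D)^{1/(2m-1)}$. This gives
$$\sum_{a>1}a^n(a^{2m}+aD)^{-n/2}\lesssim(1+D)^{-d},$$
which proves (1.3) for $m\ge2$.

**Frequencies $\mu>1/\tau$, for $m=1$.** Now $d=0$, and we must show $\sum_{\mu>1/\tau}|T|^{n/2}b_\mu\lesssim1$. Each term is $O(1)$, so the intermediate frequencies are harmless. The errors in (4.9), (4.11) and (4.12) are summable in $\mu$, by the proof of Corollary 4.3.

The relevant blocks of $G_0$, and of $G_W$ in (4.9), are sums of waves of length $\mu\rho_*+O(1)$, where $\rho_*\in\{|x-y|,|x|+|y|\}$. By nonstationary phase, such a wave contributes $O(|T|^{-1})$ unless its length is comparable to $|T|=|t|\mu^2$. That happens for only boundedly many dyadic $\mu>1/\tau$. This settles $n\le2$.

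For $n=3$, expand $G_S$ in (4.12). It remains to treat the products $G_0V_1G_0\cdots V_pG_0$, where $p\ge1$, each $V_i$ is $W$ or $S$, and the number of factors $W$ is bounded.

In the original variables each $V_i$ is $V1_{B_L}$ or $V1_{B_L^c}$, independently of $\mu$. The free resolvent has kernel $e^{i\lambda|x-y|}/4\pi|x-y|$. Put $z_0=x$, $z_{p+1}=y$, $r_i=|z_{i+1}-z_i|$, $\rho=\sum r_i$ and
$$d\mathfrak m=\prod_{i=0}^p(4\pi r_i)^{-1}\prod_{i=1}^p|V_i(z_i)|\,dz_i.$$
Integrals against $\mathfrak m$ will include the sum over all the products. We may assume $L$ is so large that
$$\sup_x\int_{|z|>L}\frac{|V(z)|}{4\pi|x-z|}\,dz\le\frac12.$$
The number of products of length $p$ grows polynomially in $p$. Integrating one variable at a time, as in [15], gives
$$\sup_{x,y}\int(1+\rho)\,d\mathfrak m<\infty.$$
Indeed, each term $r_i$ of $\rho$ cancels one denominator. For the term $1$, first use $\sup_{x,y}\int|V(z)|\,|x-z|^{-1}|z-y|^{-1}dz<\infty$.

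If $|j-\mu x|\lesssim1$, the function $|X-\mu z_1|^{-1}$ has $L^2$ norm $O(1/\mu r_0)$ on the cube $j$. On that cube, $|X-\mu z_1|=\mu r_0+O(1)$. The same holds at the other end of the path. So the scaled blocks have the form
$$\mu^{-1}\int e^{i\zeta\mu\rho}a(\zeta;z)\,d\mathfrak m,$$
with $a$ uniformly bounded in each $C^l(I;\mathcal B(L^2))$. By the bounds on $\Phi$, their contribution to $|T|^{3/2}b_\mu$ is at most
$$C\int_{\rho\approx|t|\mu}\rho\,d\mathfrak m+C|T|^{-1}.$$
This is summable over dyadic $\mu>1/\tau$. The proof of (1.3) is complete, and the upper bound in (1.4) follows from it. ∎

## 6. Proof of the lower bound in (1.4)

**Step 1: $H$ has finitely many nonzero eigenvalues.** The proof of Proposition 4.2 excludes small and large positive eigenvalues. By (F3), it remains to exclude a sequence of eigenvalues $-\mu_k^{2m}\to0$.

Let $u_k$ be corresponding normalized eigenfunctions of $H_{\mu_k}$. By (1.6), a subsequence satisfies the hypotheses of Proposition 3.2 with $z=-1$. So it tends to $0$ in $L^2(B_2)$ and in $H^{2m-1}_{loc}(\mathbb R^n\setminus0)$. Then
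$$(H_0+1)(1-\chi)u_k=-(1-\chi)V_{\mu_k}u_k-[H_0,\chi]u_k\to0\quad\text{in }L^2.$$
Hence $u_k\to0$ in $L^2$, a contradiction.

**Step 2: test functions.** Let $P_0$ be the projection onto $\ker H$. For large $R$ we find $v$ with
$$\|v\|_2+R^{2m}\|Hv\|_2\lesssim R^{n/2},\qquad\|v-P_0v\|_\infty\gtrsim R^\sigma\log^\ell R.\tag{6.1}$$
Fix a ball $B'$ such that restriction to $B'$ is injective on $Z$. In each case below, the first bound in (6.1) follows from Lemma 2.2(b) and (1.6).

* *$\sigma=\ell=0$.* Take $v=b(\cdot/R)$ with $0\ne b\in C_c^\infty(\mathbb R^n\setminus0)$. Zero eigenfunctions are $O(\langle x\rangle^{-n})$, so $P_0v=O(R^{-n})$ on the support of $v$.
* *$\sigma>0$, $\ell\ne1$, and some $\phi$ has degree $-\sigma$.* Take $v=R^\sigma(\log R)^\ell\chi_R\phi$. In $L^\infty(B')$, the function $\phi$ has positive distance from $\ker H$.
* *$\sigma>0$, $\ell=0$, and some $\psi\in\ker H$ has degree $\sigma-n$.* Take $v=b(\cdot/R)$, where $b\in C_c^\infty(\mathbb R^n\setminus0)$ is not orthogonal to the leading term of $\psi$. Then $\|P_0v\|_2\gtrsim|\langle v,\psi\rangle|\approx R^\sigma$, while $v=0$ on $B'$.
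* *(L1) holds.* Take $v=\chi_R(\phi_1-\phi_2\log R)$. In $L^\infty(B')$, its distance from $\ker H$ is $\gtrsim\log R$.
* *(L2) holds.* Take $v=R^\sigma\chi_R\phi$. Then $\|P_0v\|_2\gtrsim|\langle v,\psi\rangle|\approx R^\sigma\log R$, while $v=O(R^\sigma)$ on $B'$.

These cases are exhaustive. By Step 1, the projection of $v$ onto the nonzero eigenvalues is $O(\|Hv\|_2)=o(1)$ in $L^\infty$. So $u=P_{ac}v$ satisfies
$$\|u\|_2+R^{2m}\|Hu\|_2\lesssim R^{n/2},\qquad\|u\|_\infty\gtrsim R^\sigma\log^\ell R.\tag{6.2}$$

**Step 3: conclusion.** Let $h=(n-2\sigma)/2m<2$, and suppose that the limit superior in (1.4) is zero. For $g\in L^1\cap L^2$ with $\|g\|_1\le1$, let $\lambda_g$ be the spectral measure of $P_{ac}g$. For $\operatorname{Re}z\ge0$ put
$$\Psi_g(z)=z^2(1+z)^{h-2}\big(\log(e+z)\big)^{-2\ell}\int_0^\infty e^{-zs}\,d\lambda_g(s).$$
This function is continuous, holomorphic in the interior, and of polynomial growth. On the imaginary axis it is bounded and tends to $0$ at infinity, uniformly in $g$. By the Phragmén–Lindelöf principle and the Poisson formula, $\Psi_g(T)\to0$ as $T\to+\infty$, uniformly in $g$.

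Hence $\lambda_g([0,1/T])=o(T^{-h}\log^{2\ell}T)$. Also $\|(H-i)^{-1}g\|_2\lesssim1$, because $n<4m$. Since $h<2$, we obtain
$$\int\frac{d\lambda_g(s)}{1+T^2s^2}\lesssim\sum_{1\le2^j\le T}4^{-j}\lambda_g([0,2^j/T])+T^{-2}=o(T^{-h}\log^{2\ell}T).$$
Take $T=R^{2m}$ and $u$ as in (6.2). Then
$$|\langle u,g\rangle|^2\le\big(\|u\|_2^2+T^2\|Hu\|_2^2\big)\int\frac{d\lambda_g(s)}{1+T^2s^2}=o(R^{2\sigma}\log^{2\ell}R),$$
uniformly in $g$. This contradicts (6.2) and completes the proof of Theorem 1. ∎

**Remark 6.1.** Let $n>2m$. If the constant in (1.2) is small, a decaying solution satisfies $\phi=-E*(V\phi)$ and so vanishes. Then $\sigma=\ell=0$, and the free bound holds.

This conclusion fails for $\varepsilon=0$. Take $\phi=\langle x\rangle^{-a}$ with $a>0$ small, and $V=-H_0\phi/\phi$. Then $(x\cdot\nabla)^jV=O(a\langle x\rangle^{-2m})$ for $j\le2$. By the Hardy–Rellich inequality and Mourre theory, $H$ is purely absolutely continuous. Step 3, applied to $u=R^a\chi_R\phi$, shows that the bound $\|e^{-itH}\|_{L^1\to L^\infty}\lesssim|t|^{-n/2m}$ is false.
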